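\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}

\title{Heights of isogenous $j$-invariants and the modular-multiplicative Zilber--Pink problem}
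\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if two distinct non-CM $j$-invariants are both isogenous and multiplicatively dependent, then their heights and the degree of the minimal isogeny are effectively bounded by a power of the degree of the field they generate. We apply this to the diagonal $V_n$ of ${Y(1)^n\times\Gm^n}$. Pila and Tsimerman studied the Zilber--Pink conjecture for~$V_n$ and settled it for ${n\le 2}$; here it is proved for ${n=3}$. We also show that, after one fixed finite set is removed, no multiplicative group of rank~$1$ contains more than one pair of isogenous $j$-invariants.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Two complex numbers are called \textsl{isogenous} if they are the $j$-invariants of isogenous elliptic curves. This means that ${\Phi_N(x,y)=0}$ for some~$N$, where~$\Phi_N$ is the $N$th modular polynomial. We call a number \textsl{singular} if it is a singular modulus, and \textsl{non-singular} otherwise. For non-singular isogenous~$x$ and~$y$ the integer~$N$ is unique, and we call it the \textsl{level} of the pair. Two non-zero numbers are called \textsl{dependent} if ${x^ay^b=1}$ with integers $a,b$, not both~$0$.

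Height bounds for isogenous numbers subject to a further relation are the main arithmetic input in the work on unlikely intersections in $Y(1)^n$. Habegger~\cite{Ha10} and Habegger--Pila~\cite{HP12} obtained such bounds on a curve whose coordinates have different degrees. Daw--Orr~\cite{DO25} and Papas~\cite{Pa26} used $G$-functions to treat points with two isogeny relations on other curves. In all these results the constants depend on the curve.

Our first theorem involves no fixed curve. It says that the quotient and the product of two isogenous numbers cannot be of much smaller height than the numbers themselves.

\begin{theorem}
\label{thheight}
Let $x,y$ be distinct non-singular algebraic numbers, isogenous of level~$N$. Put
$$
D=[\Q(x,y):\Q],\qquad H=\min\{h(x/y),h(xy)\}.
$$
Then
$$
\max\{h(x),h(y)\}\le \bigl(2D(1+H+\log N)\bigr)^\kappa,
$$
where~$\kappa$ is an effective absolute constant.
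\end{theorem}

\begin{corollary}
\label{copairs}
Let $x,y$ be distinct non-singular complex numbers which are dependent, and isogenous of level~$N$. Then~$x$ and~$y$ are algebraic, and
$$
\max\{h(x),h(y),N\}\le \bigl(2[\Q(x,y):\Q]\bigr)^\kappa,
$$
where~$\kappa$ is an effective absolute constant.
\end{corollary}

We use this to study the Zilber--Pink conjecture for the diagonal
$$
V_n=\{(\bx,\bx):\bx\in(\C^\times)^n\}\subset Y(1)^n\times \Gm^n .
$$
The special subvarieties of the ambient variety are the products ${M\times T}$, where~$M$ is special in $Y(1)^n$ and~$T$ is a torsion coset of~$\Gm^n$. An irreducible component~$A$ of ${V_n\cap(M\times T)}$ is \textsl{atypical} if
\begin{equation}
\label{eatyp}
\dim A>\dim M+\dim T-n.
\end{equation}
The conjecture asserts that~$V_n$ has only finitely many maximal atypical subvarieties.

Here is a more concrete language. Let ${\bx=(x_1,\ldots,x_n)}$ be a tuple of distinct non-zero complex numbers. Denote by $\cl(\bx)$ the number of isogeny classes among its non-singular coordinates, and by $\rk(\bx)$ the rank of the multiplicative group generated by all its coordinates. These are the dimensions of the smallest~$M$ and the smallest~$T$ containing~$\bx$. We call the tuple~$\bx$ \textsl{atypical} if
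$$
\cl(\bx)+\rk(\bx)<n,
$$
and \textsl{minimal atypical} if, in addition, no proper subtuple is atypical.

The problem was raised by Pila and Tsimerman, who solved it for tuples of singular moduli.

\begin{theorem}[{\cite[Theorem~1.2]{PT17}}]
\label{thpt}
For each~$n$, only finitely many $n$-tuples of distinct singular moduli are multiplicatively dependent while having no multiplicatively dependent proper subtuple.
\end{theorem}

They also treated isogenous pairs of roots of unity, which completes the case ${n=2}$. Theorem~\ref{thpt} was extended to other modular functions in~\cite{Fo21} and to differences of singular moduli in~\cite{AEF23}. As far as we know, the conjecture for~$V_3$ has remained open. The new tuples one meets there lie on torsion cosets of dimension~$1$. The recent theorem of Papas~\cite{Pa26} applies to each of these curves separately, but there are infinitely many of them.

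A single isogeny relation on such a curve does not give finiteness.

\begin{example}
\label{exsquare}
Let~$p$ be an odd prime. The polynomial $\Phi_p(X,X^2)$ has leading term $-X^{3p}$. By Kronecker's congruence, it is divisible modulo~$p$ by the separable polynomial ${X^{2p-1}-1}$, so it has at least ${2p-1}$ distinct complex roots. Hence infinitely many numbers are isogenous to their own squares.
\end{example}

Our main results show that one further relation is enough.

\begin{theorem}
\label{thzp}
There are only finitely many minimal atypical tuples of length at most~$3$, and the Zilber--Pink conjecture holds for~$V_3$. The maximal atypical subvarieties of~$V_3$ are the three surfaces ${x_i=x_k}$, finitely many lines parallel to the coordinate axes, and finitely many points.
\end{theorem}

For instance, only finitely many triples of distinct non-zero numbers, none a root of unity, are pairwise isogenous and pairwise dependent.

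\begin{theorem}
\label{thrankone}
There are only finitely many minimal atypical tuples~$\bx$, of all lengths together, with ${\rk(\bx)\le1}$. Moreover, there is a finite set ${\Sigma\subset\C}$ with the following properties.
\begin{enumerate}
\item
\label{igroup}
A subgroup of~$\C^\times$ of rank at most~$1$ contains, outside~$\Sigma$, at most one pair of distinct isogenous numbers.
\item
\label{iclass}
An isogeny class contains, outside~$\Sigma$, at most one pair of distinct dependent numbers neither of which is a root of unity.
\end{enumerate}
\end{theorem}

Here pairs are unordered and the subgroups need not be finitely generated. The first assertion is a Zilber--Pink statement for all torsion cosets of dimension~$1$ simultaneously, in all the spaces $Y(1)^n$. By Example~\ref{exsquare}, ``at most one'' cannot be replaced by ``no'' in item~\ref{igroup}.

We do not prove the conjecture for~$V_n$ with ${n\ge4}$. For ${n=4}$, all that remains is the finiteness of minimal atypical quadruples with ${\cl(\bx)=1}$ and ${\rk(\bx)=2}$. We do not claim effectivity in Theorems~\ref{thzp} and~\ref{thrankone}.

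The idea behind Theorem~\ref{thheight} is as follows. When $x/y$ or~$xy$ has small height, the quotient of the discriminants of the two elliptic curves produces a second number of small height. At a place where~$x$ is very large, the first terms of the $q$-expansions then give an approximation that is too good to exist. Several ingredients are borrowed. The local study of the discriminant quotient is classical; it underlies the comparison of heights in~\cite{Ha10,Paz19}. The relation at places of multiplicative reduction is of the kind used in~\cite{DO25}. Confronting a $q$-expansion with a transcendence measure goes back to~\cite{An98,Ku12,BMZ13}. The passage from Corollary~\ref{copairs} to finiteness follows the Pila--Zannier strategy in the form developed in~\cite{HP16}.

\subsection{General conventions}

The letter~$\kappa$ denotes a positive absolute constant, not necessarily the same at each occurrence. The constants implied by $O(\cdot)$ and~$\ll$ are absolute too. In Sections~\ref{strans}--\ref{sheight} all of them are effective.

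We write $h(\cdot)$ for the absolute logarithmic height. If~$v$ is a place of a number field~$F$ of degree~$D$, then $|\cdot|_v$ extends a standard absolute value of~$\Q$, and ${w_v=[F_v:\Q_v]/D}$. For ${\beta\in F^\times}$ we have
\begin{equation}
\label{eliouville}
\sum_v w_v\bigl|\log|\beta|_v\bigr|=2h(\beta),\qquad \bigl|\log|\beta|_v\bigr|\le Dh(\beta).
\end{equation}

We denote by~$\calF$ the standard fundamental domain, with half of its boundary included, so that ${j:\calF\to\C}$ is bijective. Its corners are ${\zeta_3=e^{2\pi i/3}}$ and ${\zeta_6=e^{\pi i/3}}$. With ${q=e^{2\pi i\tau}}$ we use the series
$$
E_4(q)=1+240q+\cdots,\qquad \Delta(q)=q\prod_{n\ge1}(1-q^n)^{24},\qquad \psi(q)=1+744q+\cdots,
$$
where ${j=E_4^3/\Delta=q^{-1}\psi(q)}$. All three have integer coefficients. The principal branch of the logarithm is denoted by $\Log$.

\section{Transcendence lemmas}
\label{strans}

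We need two classical lower bounds, in a crude form.

\begin{lemma}
\label{lbaker}
Let ${K\ge2}$. Let ${\beta\ne0}$ and $\theta_0,\theta_1,\theta_2$ be algebraic numbers of height at most~$K$, lying in a number field of degree at most~$K$. Then the number
$$
\Lambda=\theta_0+\theta_1\pi i+\theta_2\Log\beta
$$
either vanishes or satisfies ${|\Lambda|\ge\exp(-K^\kappa)}$.
\end{lemma}

\begin{proof}
Since ${\pi i=\Log(-1)}$, this is a weak form of Baker's bound \cite[Theorem~1]{Ba77} for two logarithms.
\end{proof}

Let~$\varpi$ be the common value of~$\Delta$ at ${\tau=\zeta_3}$ and ${\tau=\zeta_6}$. By the Chowla--Selberg formula,
$$
\varpi=-27\,\Gamma(1/3)^{36}(2\pi)^{-24}.
$$

\begin{lemma}
\label{lgamma}
Let ${K\ge2}$, and let~$\xi$ be an algebraic number of degree and height at most~$K$. Then ${|\varpi-\xi|\ge\exp(-K^\kappa)}$.
\end{lemma}

\begin{proof}
We use the quantitative form of Chudnovsky's theorem, made explicit by Bruiltet~\cite{Br02}. It implies that a non-zero ${P\in\Z[X,Y]}$ of degree at most~$B$, with coefficients bounded by~$e^B$, where ${B\ge2}$, satisfies
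$$
\bigl|P(\pi,\Gamma(1/3))\bigr|\ge\exp(-B^\kappa).
$$
Let~$Q$ be the minimal polynomial of~$\xi$ over~$\Z$. Its coefficients are bounded by $\exp(O(K^2))$. Taking
$$
P(X,Y)=(2X)^{24\deg Q}\,Q\bigl(-27Y^{36}(2X)^{-24}\bigr),
$$
we get ${|Q(\varpi)|\ge\exp(-K^\kappa)}$. On the other hand, if ${|\varpi-\xi|\le1}$, then ${|Q(\varpi)|\le|\varpi-\xi|\exp(O(K^2))}$.
\end{proof}

\section{The discriminant quotient of an isogeny}
\label{sunit}

In this section and in the proof of Theorem~\ref{thheight}, the numbers $x,y,N,D$ are as in that theorem, and ${F=\Q(x,y)}$. Note that ${N\ge2}$, and that ${xy\ne0}$ because~$0$ is singular.

Choose an elliptic curve $\calE/F$ with invariant~$x$, and a non-zero invariant differential~$\omega$ on it. Since~$\calE$ has no complex multiplication, there is exactly one finite cyclic subgroup of~$\calE$ whose quotient~$\calE'$ has invariant~$y$. Hence~$\calE'$ and the isogeny ${\varphi:\calE\to\calE'}$, which has degree~$N$, are defined over~$F$. Define~$\omega'$ by ${\varphi^*\omega'=\omega}$, and put
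$$
u=\frac{\Delta(\calE',\omega')}{\Delta(\calE,\omega)},\qquad
\mu=\frac{uy}{x}=\frac{c_4(\calE',\omega')^3}{c_4(\calE,\omega)^3}.
$$
These are elements of~$F^\times$. They do not depend on~$\omega$, and can be computed over any extension of~$F$.

\begin{lemma}
\label{lfinite}
Let~$v$ be a finite place of~$F$. Then ${|x|_v>1}$ if and only if ${|y|_v>1}$, and
\begin{equation}
\label{eufinite}
12\log|N|_v\le\log|u|_v-\log^+|x|_v+\log^+|y|_v\le0.
\end{equation}
If ${|x|_v>1}$ and $q,q'$ are the Tate parameters of $x,y$, then
\begin{equation}
\label{emufinite}
\mu=m^{12}E_4(q')^3/E_4(q)^3
\end{equation}
for some positive divisor~$m$ of~$N$. If, moreover, ${|x|_v=|y|_v}$, then ${m^2=N}$.
\end{lemma}

\begin{proof}
Potential good reduction is an isogeny invariant, which gives the first assertion.

Let ${|x|_v\le1}$. Over a finite extension of~$F_v$ both curves have good reduction; let $\omega_0,\omega_0'$ be Néron differentials. Then ${\varphi^*\omega_0'=\lambda\omega_0}$ with~$\lambda$ integral, and the dual isogeny shows that $N/\lambda$ is integral as well. Since ${|u|_v=|\lambda|_v^{12}}$, we obtain~\eqref{eufinite}.

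Let ${|x|_v>1}$, so that ${|q|_v=|x|_v^{-1}}$ and ${|q'|_v=|y|_v^{-1}}$. By Tate's theory~\cite{Ta95}, the isogeny is induced, up to sign, by the $m$th power map of~$\Gm$, where~$m$ is a positive divisor of~$N$ and ${q^m=(q')^{N/m}}$. This map multiplies the canonical differential by~$m$. Therefore ${u=m^{12}\Delta(q')/\Delta(q)}$, and the remaining assertions follow.
\end{proof}

\begin{lemma}
\label{linfinite}
Embed~$F$ in~$\C$. Let ${\tau,\tau'\in\calF}$ satisfy ${j(\tau)=x}$, ${j(\tau')=y}$, and put ${q=e^{2\pi i\tau}}$, ${q'=e^{2\pi i\tau'}}$. Then
\begin{equation}
\label{ematrix}
\tau=\frac{a\tau'+b}{c\tau'+d},\qquad ad-bc=N,
\end{equation}
with integers $a,b,c,d$ of size $O(N^2)$. The number ${\alpha=c\tau'+d}$ satisfies ${1\le|\alpha|\le N}$, and
\begin{gather}
\label{emuinfinite}
u=\alpha^{12}\Delta(q')/\Delta(q),\qquad \mu=\alpha^{12}E_4(q')^3/E_4(q)^3,\\
\label{euinfinite}
\log|u|=\log^+|x|-\log^+|y|+O(\log N).
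\end{gather}
\end{lemma}

\begin{proof}
The isogeny is multiplication by a number~$\alpha$ which maps ${\Z\tau+\Z}$ onto a sublattice of index~$N$ in ${\Z\tau'+\Z}$. Writing ${\alpha\tau=a\tau'+b}$ and ${\alpha=c\tau'+d}$, we get~\eqref{ematrix} and~\eqref{emuinfinite}.

We have ${|\alpha|^2=N\Im\tau'/\Im\tau}$, and ${|\alpha|\ge1}$ because ${\tau'\in\calF}$. Thus ${\Im\tau\le N\Im\tau'}$. By symmetry ${\Im\tau'\le N\Im\tau}$, whence ${|\alpha|\le N}$ and ${c,d=O(N)}$. If ${c=0}$, then ${ad=N}$ and ${b=\Re(d\tau-a\tau')=O(N)}$. If ${c\ne0}$, then
\begin{equation}
\label{etaus}
\tau=\frac ac-\frac{N}{c\alpha},\qquad \tau'=\frac{\alpha-d}{c}.
\end{equation}
Taking real parts gives ${a=O(N)}$, and so ${b=(ad-N)/c=O(N^2)}$.

Finally, ${|\Delta|\max\{1,|j|\}}$ lies between two positive constants on~$\calF$. This proves~\eqref{euinfinite}.
\end{proof}

Summing~\eqref{eufinite} and~\eqref{euinfinite} over all places, we find
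\begin{equation}
\label{eglobal}
\sum_vw_v\Bigl|\log|u|_v-\log^+|x|_v+\log^+|y|_v\Bigr|\ll\log N.
\end{equation}
By the product formula, this contains the known estimate (see~\cite{Paz19})
\begin{equation}
\label{ediff}
|h(x)-h(y)|\ll\log N.
\end{equation}

\section{Bounding the height}
\label{sheight}

In this section we prove Theorem~\ref{thheight} and Corollary~\ref{copairs}. Put
$$
K=2D(1+H+\log N),
$$
so that ${K\ge2}$ and ${N\le e^K}$. By symmetry it suffices to bound $h(x)$.

\subsection{The case of the quotient}

Assume that ${H=h(\beta)}$, where ${\beta=x/y}$. Since
$$
\bigl|\log^+|x|_v-\log^+|y|_v\bigr|\le\bigl|\log|\beta|_v\bigr|,
$$
estimate~\eqref{eglobal} gives ${h(u)\ll K}$. Hence
\begin{equation}
\label{emusmall}
h(\mu)\ll K.
\end{equation}

\subsubsection{The finite places}

We claim that
\begin{equation}
\label{efinitepart}
\sum_{v\nmid\infty}w_v\log^+|x|_v\ll K^2.
\end{equation}
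For a finite~$v$ with ${|x|_v>1}$ put ${\eps_v=\max\{|q|_v,|q'|_v\}}$. Then
$$
\log|x|_v\le\log\eps_v^{-1}+\log^+|\beta|_v,
$$
so it is enough to bound $\sum w_v\log\eps_v^{-1}$, taken over these places. Those with ${\eps_v\ge|720|_v}$ contribute at most $\log720$.

Let ${\eps_v<|720|_v}$. Since ${E_4^3=1+720q+\cdots}$ has integer coefficients, we have
$$
\bigl|E_4(q')^3-E_4(q)^3\bigr|_v=|720|_v\,|q'-q|_v .
$$
Also, ${q\ne q'}$ because ${x\ne y}$. Hence~\eqref{emufinite} gives
$$
0<|\mu m^{-12}-1|_v\le\eps_v.
$$
It follows that the places with a given value of~$m$ contribute at most ${h(\mu m^{-12}-1)}$, which is $O(K)$ by~\eqref{emusmall}.

It remains to count the values of~$m$. We have ${m^2=N}$ unless ${|\beta|_v\ne1}$. A finite place with ${|\beta|_v\ne1}$ contributes at least $(\log2)/D$ to the sum in~\eqref{eliouville}, so there are $O(K)$ such places. Thus~$m$ takes $O(K)$ values, and~\eqref{efinitepart} follows.

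\subsubsection{The infinite places}

In view of~\eqref{efinitepart}, it suffices to prove that ${\log|x|\le K^\kappa}$ for every embedding of~$F$ in~$\C$. Fix an embedding, put ${T=\log|x|}$, and assume that~$T$ exceeds a sufficiently large absolute power of~$K$. We use the notation of Lemma~\ref{linfinite}. By~\eqref{eliouville} we have ${\log|y|\ge T-K}$. Therefore
$$
\eps:=\max\{|q|,|q'|\}\le e^{-T/2}.
$$
Put ${\delta=q'-q}$, so that ${0<|\delta|\le2\eps}$. Then
\begin{equation}
\label{eexpansions}
\frac{E_4(q')}{E_4(q)}=1+240\delta+O(\eps|\delta|),\qquad
\Log\frac{\psi(q')}{\psi(q)}=744\delta+O(\eps|\delta|).
\end{equation}

Assume first that ${c=0}$. Then ${\alpha=d}$, and~\eqref{emuinfinite} gives
$$
\mu d^{-12}-1=720\delta\bigl(1+O(\eps)\bigr).
$$
The left-hand side is thus a non-zero element of~$F$, of height $O(K)$ and of absolute value $O(\eps)$. By~\eqref{eliouville} we get ${T\ll K^2}$, a contradiction.

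Now assume that ${c\ne0}$. Set
$$
\nu=\alpha\bigl(E_4(q')/E_4(q)\bigr)^{1/4},
$$
with the fourth root close to~$1$. Then ${\nu^{12}=\mu}$. Hence~$\nu$ is algebraic, and the numbers
$$
\theta=\frac1c\left(a+d-\nu-\frac N\nu\right),\qquad
\eta=\frac{60}{c}\left(\frac N\nu-\nu\right)
$$
have height $O(K)$ and lie in the field $F(\nu)$, of degree at most $12D$. Both~$\nu$ and $N/\nu$ are $O(N)$, and so is~$\eta$.

By~\eqref{eexpansions} we have ${\alpha=\nu\bigl(1-60\delta+O(\eps|\delta|)\bigr)}$. Substituting this in~\eqref{etaus}, we obtain
\begin{equation}
\label{etaudiff}
\tau-\tau'=\frac1c\left(a+d-\alpha-\frac N\alpha\right)=\theta-\eta\delta+O(N\eps|\delta|).
\end{equation}
On the other hand, ${\beta=(q'/q)\,\psi(q)/\psi(q')}$, so that
\begin{equation}
\label{elogbeta}
\Log\beta=2\pi i(\tau'-\tau+k)-744\delta+O(\eps|\delta|)
\end{equation}
with an integer~$k$ satisfying ${|k|\le2}$. Consider the two linear forms
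$$
\Lambda_0=2\pi i\eta-744,\qquad \Lambda_1=\Log\beta+2\pi i(\theta-k).
$$
Equations~\eqref{etaudiff} and~\eqref{elogbeta} combine to
\begin{equation}
\label{etwoforms}
\Lambda_1=\delta\bigl(\Lambda_0+O(N\eps)\bigr).
\end{equation}

Since~$\pi$ is transcendental, ${\Lambda_0\ne0}$, and Lemma~\ref{lbaker} gives ${|\Lambda_0|\ge\exp(-K^\kappa)}$. As ${N\eps\le e^{K-T/2}}$, the error term in~\eqref{etwoforms} is smaller than $|\Lambda_0|$. Hence ${\Lambda_1\ne0}$. Applying Lemma~\ref{lbaker} once more, we find
$$
\exp(-K^\kappa)\le|\Lambda_1|\ll N\eps\le e^{K-T/2}.
$$
This contradicts our assumption on~$T$, and completes the case of the quotient.

\subsection{The case of the product}

Now let ${H=h(\beta)}$, where ${\beta=xy}$. For every place~$v$ we have
$$
\bigl|\log^+|x|_v-\log^+|y|_v-\log|x|_v\bigr|
=\bigl|\log^+|x^{-1}|_v-\log^+|y|_v\bigr|\le\bigl|\log|\beta|_v\bigr|.
$$
This time~\eqref{eglobal} gives ${h(u/x)\ll K}$.

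If~$v$ is finite and ${|x|_v>1}$, then ${|y|_v>1}$, and so ${|x|_v<|\beta|_v}$. Thus the finite places contribute at most~$H$ to $h(x)$.

As before, fix a complex embedding and assume that ${T=\log|x|}$ exceeds a sufficiently large absolute power of~$K$. Then ${|y|\le e^{K-T}}$. Since~$j$ has triple zeros at the corners of~$\calF$, and no other zeros in its closure, there is ${\rho\in\{\zeta_3,\zeta_6\}}$ such that
$$
|\tau'-\rho|\ll|y|^{1/3}\le e^{-T/4};
$$
see \cite[Proposition~3.7]{BFZ20} for an explicit version. We have ${|c\rho+d|\ge1}$, so that
$$
\alpha=(c\rho+d)\bigl(1+O(N^2e^{-T/4})\bigr).
$$
By~\eqref{emuinfinite} we have ${u/x=\alpha^{12}\Delta(q')/E_4(q)^3}$. Consequently
$$
\frac{u}{x(c\rho+d)^{12}}=\varpi+O\bigl(e^{2K-T/4}\bigr).
$$
The left-hand side is an algebraic number of degree at most~$2D$ and height $O(K)$. This contradicts Lemma~\ref{lgamma}, and Theorem~\ref{thheight} is proved. \qed

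\subsection{Dependent pairs}

We now prove Corollary~\ref{copairs}. If one of $x,y$ were transcendental, then $(x,y)$ would be a generic point of the curve ${\Phi_N=0}$ over~$\overline\Q$. The functions $j(z)$ and $j(Nz)$ would then be multiplicatively dependent, which is excluded by Lemma~\ref{lindep} below. So~$x$ and~$y$ are algebraic.

Write ${x=\zeta t^m}$ and ${y=\zeta't^n}$, with~$t$ algebraic, ${m,n\in\Z}$ and $\zeta,\zeta'$ roots of unity. By~\eqref{ediff},
$$
H=\min\{|m-n|,|m+n|\}\,h(t)=\bigl||m|-|n|\bigr|\,h(t)=|h(x)-h(y)|\ll\log N.
$$
Theorem~\ref{thheight} now gives ${h(x),h(y)\ll(D\log N)^\kappa}$. The Masser--Wüstholz isogeny estimate, in the form \cite[Théorème~1.4]{GR14}, implies that any two non-singular isogenous numbers $x,y$ in a field of degree~$D$ have level
\begin{equation}
\label{eisogeny}
N\ll D^2\bigl(1+h(x)+\log D\bigr)^2.
\end{equation}
Hence ${N\ll(D\log N)^\kappa}$. This bounds~$N$, and then the heights, by $(2D)^\kappa$. \qed

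\section{Relations between functions}
\label{sfunctions}

In this section ${x_1,\ldots,x_m}$ are not numbers, but distinct non-constant elements of a field extension of~$\C$. Two of them are isogenous if they satisfy a modular equation. We denote by~$\cl^*$ the number of their isogeny classes, by~$\rk^*$ the rank of the group they generate modulo~$\C^\times$, and by~$\td$ their transcendence degree over~$\C$.

\begin{lemma}[{\cite[Theorem~1.3]{PT17}}]
\label{lindep}
Let ${g_1,\ldots,g_k\in\mathrm{GL}_2^+(\Q)}$. If the functions $j(g_1z),\ldots,j(g_kz)$ are pairwise distinct, then they are multiplicatively independent modulo constants.
\end{lemma}

In other words, the~$x_i$ belonging to one isogeny class are multiplicatively independent modulo~$\C^\times$. We need a complement for two classes.

\begin{lemma}
\label{ltrapezoid}
Let $x_1,x_2,x_3,x_4$ be distinct non-constant rational functions on a smooth projective curve. Assume that~$x_1$ is isogenous to~$x_2$, and~$x_3$ to~$x_4$. Then ${\rk^*\ge3}$.
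\end{lemma}

\begin{proof}
Let ${\Phi_N(x_1,x_2)=0}$, where ${N\ge2}$. Let~$P$ be a zero or a pole of~$x_1$ or~$x_2$. Choose a non-trivial monomial~$f$ in $x_1^{\pm1},x_2^{\pm1}$ with ${\ord_Pf=0}$. It is non-constant by Lemma~\ref{lindep}. Put
$$
s(P)=-\frac{(\ord_Px_1,\ \ord_Px_2)}{\ord_P\bigl(f-f(P)\bigr)}\in\Q^2.
$$
This vector does not depend on the choice of~$f$, and is not affected by a ramified change of the local parameter. Let us compute it.

At a pole, the $q$-parameters of~$x_1$ and~$x_2$ can be written as~$Q^d$ and~$\zeta Q^a$. Here ${ad=N}$, and ${\zeta=e^{2\pi ib/d}}$ with ${\gcd(a,b,d)=1}$; in particular, ${\zeta\ne1}$ if ${a=d}$. For ${f=x_1^a/x_2^d}$ we have
\begin{equation}
\label{ecusp}
f/f(P)=1+744\bigl(aQ^d-d\zeta Q^a\bigr)+O\bigl(Q^{2\min\{a,d\}}\bigr).
\end{equation}
Thus ${s(P)=(d,a)/\min\{a,d\}}$. Both $(N,1)$ and $(1,N)$ occur.

At a zero of~$x_1$ we may write ${x_1=j(z)}$ and ${x_2=j(gz)}$, with~$z$ near~$\zeta_3$ and ${g\in\mathrm{GL}_2^+(\Q)}$. If ${x_2(P)\ne0}$, then ${g\zeta_3\in\Q(\sqrt{-3})}$ is not an elliptic point, and ${s(P)=(-3,0)}$. This case occurs, since ${j(N\zeta_3)\ne0}$. Symmetrically, we obtain the vector $(0,-3)$. If ${x_1(P)=x_2(P)=0}$, we may assume that~$g$ fixes~$\zeta_3$. In the coordinate ${t=(z-\zeta_3)/(z-\bar\zeta_3)}$ the map~$g$ is a rotation and~$j$ is a power series in~$t^3$. Taking ${f=x_1/x_2}$, we get ${s(P)=(-1/k,-1/k)}$ with a positive integer~$k$.

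It follows that the convex hull of all the vectors $s(P)$ is the trapezoid~$\Pi_N$ with vertices
$$
(N,1),\quad(1,N),\quad(-3,0),\quad(0,-3).
$$
The endpoints of each side of~$\Pi_N$ form a basis of~$\Q^2$. In the basis $(-3,0)$, $(0,-3)$ all the coordinates of the two other vertices are negative. One checks at once that no other side has this property.

Now assume that ${\rk^*\le2}$, and let ${\Phi_M(x_3,x_4)=0}$. By Lemma~\ref{lindep}, the pairs $x_1,x_2$ and $x_3,x_4$ are two bases of the same $\Q$-vector space of functions modulo constants. The vectors $s(P)$ attached to the two pairs therefore differ by one linear map ${A\in\mathrm{GL}_2(\Q)}$, the change of basis, and ${A\Pi_N=\Pi_M}$. By the previous paragraph,~$A$ preserves the set $\{(-3,0),(0,-3)\}$. After swapping~$x_3$ and~$x_4$ if necessary,~$A$ is the identity. Hence ${M=N}$ and
$$
x_3=\gamma x_1,\qquad x_4=\gamma'x_2\qquad(\gamma,\gamma'\in\C^\times).
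$$
At a point with ${s(P)=(1,N)}$, expansion~\eqref{ecusp} for the two pairs reads
$$
\frac{x_1^N}{x_2}=1+\frac{744N}{x_1}+O(x_1^{-2}),\qquad
\frac{x_3^N}{x_4}=1+\frac{744N}{\gamma x_1}+O(x_1^{-2}).
$$
The left-hand sides are proportional. This forces ${\gamma=1}$, that is, ${x_3=x_1}$, a contradiction.
\end{proof}

\begin{proposition}
\label{pfunctions}
If ${m\le4}$, then ${\cl^*+\rk^*\ge m+\td}$.
\end{proposition}

\begin{proof}
We may assume ${m\ge1}$. Clearly ${\cl^*\ge\td}$, ${\rk^*\ge\td}$ and ${\td\ge1}$.

Let ${\cl^*=\td}$. Then representatives of the isogeny classes are algebraically independent. Hence, if a monomial in the~$x_i$ is constant, so is its part belonging to each class. By Lemma~\ref{lindep} we get ${\rk^*=m}$.

Let ${\rk^*=\td}$. Then every maximal subset of the~$x_i$ which is multiplicatively independent modulo constants is a transcendence basis. By Lemma~\ref{lindep}, two isogenous~$x_i$ would belong to such a subset, which is impossible. Hence ${\cl^*=m}$.

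In the remaining case ${\cl^*+\rk^*\ge2\td+2}$. This suffices unless
$$
m=4,\qquad \td=1,\qquad \cl^*=\rk^*=2.
$$
But then each class has exactly two elements by Lemma~\ref{lindep}, contradicting Lemma~\ref{ltrapezoid}.
\end{proof}

We will also use the Ax--Schanuel theorem for~$j$ and the exponential function together. It is proved in~\cite{BCFN21}, in a stronger form which includes the derivatives of~$j$; see also~\cite{GK24}.

\begin{lemma}
\label{lax}
Let $\tau_1,\ldots,\tau_k$ and $z_1,\ldots,z_l$ be non-constant holomorphic functions on a disc, with ${k+l\ge1}$ and ${\Im\tau_i>0}$. Assume that no two of the functions $j(\tau_i)$ are isogenous, and that the~$z_i$ are $\Q$-linearly independent modulo constants. Then the field generated over~$\C$ by all the functions $\tau_i$, $j(\tau_i)$, $z_i$, $e^{2\pi\sqrt{-1}z_i}$ has transcendence degree at least ${k+l+1}$.
\end{lemma}

\section{Counting conjugates}
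\label{scount}

In this section and the next one,~$i$ is a running index, and we write $e(z)$ for $e^{2\pi\sqrt{-1}z}$.

A \textsl{pattern} on ${I=\{1,\ldots,n\}}$ consists of two subsets ${S,U\subset I}$, a partition of ${I\smallsetminus S}$ into \textsl{modular blocks}, and a partition of ${I\smallsetminus U}$ into \textsl{multiplicative blocks}. A tuple~$\bx$ of distinct non-zero complex numbers \textsl{realizes} the pattern if the following hold:
\begin{itemize}
\item
$x_i$ is singular exactly for ${i\in S}$, and is a root of unity exactly for ${i\in U}$;
\item
coordinates in the same modular block are isogenous;
\item
coordinates in the same multiplicative block are pairwise dependent.
\end{itemize}

\begin{proposition}
\label{ppattern}
Let ${n\le4}$. A pattern has only finitely many realizations if it satisfies the following two conditions.
\begin{itemize}
\item[\textup{(a)}]
Each non-empty ${J\subset I}$ contains fewer than $|J|$ blocks. (A set which is a block of both kinds is counted twice.)
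\item[\textup{(b)}]
The modular block of each ${i\notin S}$ contains an index ${k\ne i}$ such that either $i,k$ lie in the same multiplicative block, or one of them lies in~$U$.
\end{itemize}
\end{proposition}

The proof uses the following form of the Pila--Wilkie theorem. ``Definable'' refers to the structure $\R_{\mathrm{an},\exp}$.

\begin{lemma}[{\cite[Corollary~7.2]{HP16}}]
\label{lhp}
Let ${Z\subset\R^k\times\R^l}$ be definable and let ${\eps>0}$. There is ${C=C(Z,\eps)}$ with the following property. Let ${B\ge1}$, and consider the points of~$Z$ whose first component is rational, with numerators and denominators bounded by~$B$. If their second components take more than $CB^\eps$ values, then there is a continuous definable path ${[0,1]\to Z}$, real analytic on $(0,1)$, whose first component is semi-algebraic and whose second component is not constant.
\end{lemma}

\subsection{The rational parameters}

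Let~$\bx$ realize a pattern satisfying (a) and~(b). By~(b), Corollary~\ref{copairs} applies to every non-singular coordinate, together with a suitable partner. Hence ${F=\Q(\bx)}$ is a number field; let~$D$ be its degree. We have
\begin{equation}
\label{eallheights}
h(x_i)\le(2D)^\kappa\qquad(i\in I).
\end{equation}
For ${i\notin S}$ this is Corollary~\ref{copairs}. For ${i\in S}$ the discriminant of~$x_i$ is $O(D^3)$ by Siegel's class number bound. Then~$x_i$ is an algebraic integer whose conjugates are bounded by $\exp(O(D^{3/2}))$, and~\eqref{eallheights} holds again. By Northcott's theorem, it remains to bound~$D$.

Let ${\calS=\{z\in\C:0\le\Re z<1\}}$. Define ${\tau_i\in\calF}$ and ${z_i\in\calS}$ by
$$
j(\tau_i)=e(z_i)=x_i.
$$
For ${i\notin S}$ let~$i'$ be the smallest index in the modular block of~$i$. For ${i\notin U}$ let~$i''$ be the smallest index in its multiplicative block. We claim that
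\begin{equation}
\label{esystem}
\begin{aligned}
\tau_i^2+p_i\tau_i+r_i&=0&&(i\in S),&\qquad \tau_i&=g_i\tau_{i'}&&(i\notin S),\\
z_i&=b_i&&(i\in U),& z_i&=a_iz_{i''}+b_i&&(i\notin U),
\end{aligned}
\end{equation}
where the~$g_i$ are $2\times2$ matrices with ${\det g_i>0}$, and ${a_i\ne0}$. Moreover, the numbers $p_i,r_i,a_i,b_i$ and the entries of the~$g_i$, which we call the \textsl{parameters}, can be taken rational, with numerators and denominators bounded by $(2D)^\kappa$.

For the first equation this follows from the bound on the discriminant. For the second it follows from~\eqref{eisogeny},~\eqref{eallheights} and Lemma~\ref{linfinite}. The number~$w$ of roots of unity in~$F$ is $O(D^2)$, which takes care of the third.

For the fourth, write ${x_i=\zeta t^m}$ and ${x_{i''}=\zeta't^{m'}}$, where ${t\in F}$ is not a root of unity, ${\zeta,\zeta'\in F}$ are roots of unity, and ${mm'\ne0}$. Dobrowolski's theorem~\cite{Do79} gives ${h(t)\gg D^{-2}}$, so ${|m|,|m'|\le(2D)^\kappa}$ by~\eqref{eallheights}. Now ${wm'z_i-wmz_{i''}}$ is an integer. Taking real parts, we see that it is bounded by ${w(|m|+|m'|)}$. This proves the claim.

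\subsection{A path of solutions}

Let~$Z$ be the set of the following pairs. The first component is a vector of \textit{real} parameters with ${\det g_i>0}$ and ${a_i\ne0}$. The second component is a solution ${(\tau,z)\in\calF^n\times\calS^n}$ of~\eqref{esystem} for which ${j(\tau_i)=e(z_i)}$ for all~$i$, these~$n$ values being distinct. The restrictions of~$j$ to~$\calF$ and of $e(\cdot)$ to~$\calS$ are definable (see~\cite{PS04} for the former). Hence~$Z$ is definable, and it depends only on the pattern.

Each of the~$D$ conjugates of~$\bx$ realizes the same pattern. They give~$D$ points of~$Z$ with distinct second components, and with rational parameters bounded as above by ${B=(2D)^\kappa}$. Take ${\eps=1/(2\kappa)}$ in Lemma~\ref{lhp}. If~$D$ is large enough, we obtain a path in~$Z$. We are going to show that no such path exists.

Near an interior point of $[0,1]$, extend the parameters and the functions $\tau_i,z_i$ holomorphically to a small complex disc. Equations~\eqref{esystem} remain true there. From now on ${x_i=j(\tau_i)=e(z_i)}$ are functions on this disc. They are pairwise distinct, and the set
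$$
J=\{i\in I:\text{$x_i$ is not constant}\}
$$
is not empty. The parameters are algebraic functions of one variable, so they generate a field~$L$ of transcendence degree at most~$1$ over~$\C$.

For ${i\in S}$ the function~$\tau_i$ is algebraic over~$L$. If a modular block is not contained in~$J$, then one of its~$\tau_i$ is constant. Since the matrices~$g_i$ are invertible, all its~$\tau_i$ then belong to~$L$. A modular block contained in~$J$ raises the transcendence degree by at most~$1$. The same applies to the~$z_i$ and the multiplicative blocks, because ${a_i\ne0}$. By condition~(a), the field $L(\tau,z)$ has transcendence degree at most ${1+(|J|-1)=|J|}$ over~$\C$. Therefore
$$
\operatorname{tr.deg}_\C\C(\tau,z,\bx)\le|J|+\td,
$$
where $\td$, and $\cl^*,\rk^*$ below, refer to the functions~$x_i$ with ${i\in J}$.

On the other hand, apply Lemma~\ref{lax} to one~$\tau_i$ from each isogeny class of these functions, and to a maximal set of the~$z_i$ linearly independent modulo constants. With Proposition~\ref{pfunctions}, this gives
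$$
\operatorname{tr.deg}_\C\C(\tau,z,\bx)\ge\cl^*+\rk^*+1\ge|J|+\td+1.
$$
This contradiction shows that~$D$ is bounded, and proves Proposition~\ref{ppattern}. \qed

\section{The atypical intersections}
\label{szp}

In this section we prove Theorems~\ref{thzp} and~\ref{thrankone}. We repeatedly use the fact that no singular modulus is a root of unity; indeed, none is a unit~\cite{BHK20}. In particular, there are no atypical tuples of length~$1$.

\subsection{Pairs and triples}
\label{sstriples}

Let~$\bx$ be minimal atypical, of length~$2$ or~$3$. If ${\cl(\bx)=0}$, then Theorem~\ref{thpt} leaves finitely many possibilities. So let ${\cl(\bx)\ge1}$.

If the length is~$2$, then ${\cl(\bx)=1}$ and ${\rk(\bx)=0}$. Thus~$\bx$ realizes the pattern with ${S=\varnothing}$, ${U=I}$ and the single modular block~$I$. Conditions (a) and~(b) hold, and Proposition~\ref{ppattern} applies.

Let the length be~$3$. If ${\rk(\bx)=0}$, then~$\bx$ contains two isogenous roots of unity, contrary to minimality. Hence
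$$
\cl(\bx)=\rk(\bx)=1.
$$
Again by minimality, at most one coordinate is singular and at most one is a root of unity. So~$\bx$ realizes a pattern with one modular block ${I\smallsetminus S}$ and one multiplicative block ${I\smallsetminus U}$, each having at least two elements. Condition~(b) is clear. Condition~(a) could fail only if the two blocks were the same set of two elements, and this is impossible because ${S\cap U=\varnothing}$. Proposition~\ref{ppattern} applies again.

As there are finitely many patterns, the first assertion of Theorem~\ref{thzp} is proved.

\subsection{Subvarieties of~$V_3$}

We identify~$V_3$ with $(\C^\times)^3$. Consider the following irreducible subvarieties:
\begin{itemize}
\item
the three surfaces ${x_i=x_k}$;
\item
the lines on which two coordinates are constant and form an atypical pair;
\item
the minimal atypical triples.
\end{itemize}
This list is finite by Subsection~\ref{sstriples}. Each of its members satisfies~\eqref{eatyp} for suitable~$M$ and~$T$ containing it, so it lies in an atypical component. To finish the proof of Theorem~\ref{thzp}, it suffices to show that, conversely, every atypical component~$A$ lies in a member of the list.

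We may assume that the three coordinates are distinct as functions on~$A$. Let~$m$ of them be non-constant, with invariants $\cl^*$, $\rk^*$ and ${\td=\dim A}$. Let~$\bx_0$ be the tuple formed by the ${3-m}$ constant ones. If ${A\subset M\cap T}$, then
$$
\dim M\ge\cl^*+\cl(\bx_0),\qquad \dim T\ge\rk^*+\rk(\bx_0).
$$
Substituting this in~\eqref{eatyp} and using Proposition~\ref{pfunctions}, we obtain
$$
\cl(\bx_0)+\rk(\bx_0)<3-m.
$$
Thus~$\bx_0$ is atypical. It has a minimal atypical subtuple, of length~$2$ or~$3$, and~$A$ lies in the corresponding member of the list. Theorem~\ref{thzp} is proved. \qed

\subsection{Groups of rank one and isogeny classes}

Let~$\bx$ be minimal atypical of length ${n\ge4}$, with ${\rk(\bx)\le1}$. As above, ${\rk(\bx)=0}$ is impossible, so ${\cl(\bx)\le n-2}$. By minimality,~$\bx$ contains none of the following:
\begin{itemize}
\item two singular coordinates;
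\item a singular coordinate together with two isogenous non-singular ones;
\item three isogenous non-singular coordinates.
\end{itemize}
Hence it contains two disjoint pairs of isogenous non-singular coordinates. These form an atypical quadruple, so ${n=4}$. Furthermore, neither pair consists of two roots of unity.

After renumbering,~$\bx$ realizes a pattern with ${S=\varnothing}$, with modular blocks $\{1,2\}$ and $\{3,4\}$, and with one multiplicative block ${I\smallsetminus U}$, which meets both of them. Condition~(b) is clear. The three blocks are distinct sets, each with at least two elements, and no set of three indices contains both modular blocks. This gives~(a). The first assertion of Theorem~\ref{thrankone} now follows from Proposition~\ref{ppattern} and Subsection~\ref{sstriples}.

Consider also the pattern with ${n=4}$ and ${S=U=\varnothing}$, with the single modular block~$I$, and with multiplicative blocks $\{1,2\}$ and $\{3,4\}$. It satisfies (a) and~(b) as well, so it has finitely many realizations. Let~$\Sigma$ consist of~$0$, of the coordinates of these realizations, and of the coordinates of all minimal atypical tuples of rank at most~$1$. This set is finite, and every atypical tuple of rank at most~$1$ has a coordinate in it.

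Suppose that a group of rank at most~$1$ contains two different isogenous pairs. Their union is a tuple~$\bx$ of length ${n\in\{3,4\}}$ with ${\cl(\bx)\le n-2}$. It is atypical, so it meets~$\Sigma$. This proves item~\ref{igroup}.

Suppose that an isogeny class contains two different dependent pairs, involving no root of unity. If the class consists of singular moduli, then each pair is atypical. If the class is non-singular and the pairs have a common element, then their union is an atypical triple of rank~$1$. If the class is non-singular and the pairs are disjoint, then they realize the last pattern. In each case one of the pairs meets~$\Sigma$. This proves item~\ref{iclass} and completes the proof of Theorem~\ref{thrankone}. \qed

\end{document}
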